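# Extended Stone duality for profinite ordered monoids: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenke, Urbat and Milius proved an abstract extended duality theorem for monoidal adjunctions. Its principal application is a duality between derivation algebras and profinite ordered monoids, for both homomorphisms and relational morphisms. We give short, independent proofs of the two theorems. The monoid duality follows from ordinary Priestley duality and one elementary lemma on derivatives at a point. The abstract theorem follows from one computation with the Kleisli comparison functor. We also show that the published monoid duality needs a correction: the unit of a derivation algebra must be allowed to be a non-principal prime filter. We prove the corrected theorem for all profinite ordered monoids and determine exactly which monoids the published definition captures.

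## 1. Introduction

### Previous results

Gehrke, Grigorieff and Pin [GGP] showed that the residuals of regular languages are dual to the multiplication of profinite words. Gehrke [G, §§3–4] developed this into a duality for topological algebras; see also [GvG]. She starts from Goldblatt's duality between lattice operations and relations [Go]. She then characterizes when the dual relation is a function, when a lattice map is dual to a homomorphism, and when the dual algebra is profinite. Rhodes and Steinberg [RS] describe profinite monoids dually as Boolean bialgebras.

Lenke, Urbat and Milius [LUM] state the two theorems considered here.

* **The monoid duality** [LUM, §5.5]. Derivation algebras are the same as comonoids of distributive lattices and are dual to profinite ordered monoids. This extends to relational morphisms.
* **Abstract extended duality** [LUM, §3]. Operators for a strong monoidal right adjoint are dual to operators in a Kleisli category.

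To my knowledge, [LUM] and its conference version contain the only previous proofs in this generality. The proof of the monoid duality occupies §§5.1–5.5 of [LUM]. It compares two tensor products of semilattices, develops a calculus of tensor implication, and proves a duality for complete lattices. It then glues comultiplications along finite ideals and passes to Ind- and Pro-completions. It also uses a separate profiniteness theorem and the abstract duality. The abstract duality is itself proved by a large diagram chase.

### What is new

1. **A direct proof of the monoid duality** (Theorem A), including comonoids and relational morphisms. Its only external input is ordinary Priestley duality. It uses none of the machinery just listed, nor Goldblatt's or Gehrke's dualities. The multiplication is written down as a function from the start, and profiniteness is a by-product.
2. **A correction.** With the published definition of unit, the duality with all profinite ordered monoids is false (Proposition 6). Theorem A gives the duality under the repaired definition, and also the exact result under the published one.
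3. **A short proof of abstract extended duality** (Theorem B), with its statement unchanged.

Several ingredients are classical. Formula (3) below has the form of the usual product of ultrafilters [HS]. The finiteness argument in Proposition 2 is a version of the compactness argument of Numakura and Hunter [N, H]. Residuation ideals and the back-and-forth conditions come from [G]. The Kleisli comparison functor is standard [M, Ch. VI], and its compatibility with tensor products is folklore. The separate application to small categories in [LUM, §6] is not considered here.

## 2. Statement of the monoid duality

Lattices are bounded and distributive. Sublattices and homomorphisms respect the bounds, and finite joins and meets include the empty ones.

### Derivation algebras

A *residuation algebra* is a lattice $R$ with operations $a\backslash z$ and $z/a$ that preserve finite meets in $z$, turn finite joins in $a$ into meets, and satisfy

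$$b\le a\backslash z\iff a\le z/b. \tag{1}$$

An *ideal* always means a residuation ideal: a sublattice $I$ with $a\backslash z,\ z/a\in I$ for all $a\in R$ and $z\in I$. (This is the notion described and used in [LUM]; the displayed formula there interchanges the ranges of the two variables.) A finite ideal $I$ is *pure* if, for each join-prime $p$ of $I$, the maps $p\backslash(-)$ and $(-)/p$ preserve finite joins of $I$.

A *derivation algebra* is a residuation algebra with the following properties.

* It is *locally finite*: every finite subset lies in a finite ideal.
* Every finite ideal is pure.
* It is *associative*: $a\backslash(z/b)=(a\backslash z)/b$.
* It has a *unit*: a prime filter $E$ with $\max_{a\in E}a\backslash z=z=\max_{a\in E}z/a$ for all $z$.

We shall see that the unit is unique.

The morphisms $f:R\to R'$ of the category **Der** are the lattice homomorphisms satisfying the following conditions, and the mirror images of the first two for $/$.

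* **(Forth)** $f(b\backslash z)\le f(b)\backslash f(z)$ for all $b,z\in R$.
* **(Back)** For all $a\in R'$ and $z\in R$ there is $b\in R$ with $a\le f(b)$ and $a\backslash f(z)=f(b\backslash z)$.
* **(Unit)** $f^{-1}[E']=E$.

The category **RelDer** has the same objects. Its morphisms are the maps $r$ that preserve finite joins and the top element, and satisfy (Forth) and $r[E]\subseteq E'$.

**Comparison with [LUM].** There the unit is a join-prime *element* $e$ with $e\backslash z=z=z/e$. This is exactly the case of a principal unit $E={\uparrow}e$. In that case our unit conditions on morphisms read $e\le z\Leftrightarrow e'\le f(z)$ and $e'\le r(e)$, as in [LUM]. So the published categories are the full subcategories of algebras with principal unit.

### Comonoids

A *comonoid* is a lattice $R$ with homomorphisms $\gamma:R\to R+R$ and $\varepsilon:R\to2$ satisfying the coassociativity and counit laws. Here $+$ is the coproduct of lattices. The morphisms of **Comon** are the homomorphisms commuting with $\gamma$ and $\varepsilon$.

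Write $b\otimes c\in R+R$ for the meet of $b$ in the first summand with $c$ in the second. The morphisms of **RelComon** are the maps $r$ that preserve finite joins and the top element, and satisfy

$$(r\otimes r)\gamma\le\gamma' r,\qquad \varepsilon\le\varepsilon' r.$$

Here $r\otimes r$ is the finite-join-preserving map with $b\otimes c\mapsto r(b)\otimes r(c)$.

### Priestley monoids

A *Priestley space* is a compact ordered space in which, whenever $x\not\le y$, some clopen upset contains $x$ but not $y$. Write $\mathrm{Up}(X)$ for its lattice of clopen upsets. A *Priestley monoid* is a Priestley space with a continuous monotone monoid multiplication. With continuous monotone homomorphisms, these form the category **PriestMon**.

A *Priestley relation* $\rho$ from $X$ to $Y$ assigns a closed downset $\rho(x)\subseteq Y$ to each $x\in X$, in such a way that

$$\Diamond_\rho b=\{x:\rho(x)\cap b\neq\emptyset\}$$

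lies in $\mathrm{Up}(X)$ for all $b\in \mathrm{Up}(Y)$. In other words, $\rho$ is a continuous monotone map to the downset Vietoris space of $Y$. Composition is composition of relations, and the identity is $x\mapsto{\downarrow}x$.

The morphisms of **RelPriestMon** are the *relational morphisms* of Priestley monoids: the Priestley relations with

$$\rho(x)\ne\emptyset,\qquad\rho(x)\rho(x')\subseteq\rho(xx'),\qquad 1\in\rho(1).$$

Products of subsets are always taken elementwise.

**Theorem A.** *There are isomorphisms and dual equivalences of categories*

$$\mathbf{Der}\cong\mathbf{Comon}\simeq^{\rm op}\mathbf{PriestMon},$$
$$\mathbf{RelDer}\cong\mathbf{RelComon}\simeq^{\rm op}\mathbf{RelPriestMon}.$$

*The Priestley monoids are exactly the profinite ordered monoids, that is, the codirected limits of finite ordered monoids. In both dualities, Boolean algebras correspond to trivially ordered profinite monoids, and algebras with principal unit correspond to monoids in which ${\uparrow}1$ is open.*

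## 3. Three standard facts

**(P1) Priestley duality** [P]. The functor $X\mapsto\mathrm{Up}(X)$, $\varphi\mapsto\varphi^{-1}$, is a dual equivalence between Priestley spaces and lattices. Points $x$ correspond bijectively to prime filters $\{a:x\in a\}$. The clopen upsets and their complements generate the topology. Hence a map is continuous and monotone if and only if it pulls clopen upsets back to clopen upsets.

A dual equivalence turns products into coproducts. So $\mathrm{Up}(X)+\mathrm{Up}(X)=\mathrm{Up}(X^2)$, with $b\otimes c=b\times c$.

**(P2) Boxes.** A *box* in $X^n$ is a product of clopen upsets. *Every open upset of $X^n$ is a union of boxes, and every clopen upset is a finite union of boxes.*

Indeed, the boxes containing a point $w$ are closed under finite intersections, and their intersection is ${\uparrow}w$. By compactness, one of them lies in any given open upset containing $w$. Compactness then gives the second claim.

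In particular, $y$ belongs to a closed downset $C$ if and only if every clopen upset containing $y$ meets $C$.

**(P3) Relations** (see [CLP]). *The assignment $\rho\mapsto\Diamond_\rho$ is a bijection from Priestley relations to finite-join-preserving maps $\mathrm{Up}(Y)\to\mathrm{Up}(X)$.*

It is injective by the last sentence of (P2). Given $r$, put $\rho(x)=Y-\bigcup\{b:x\notin r(b)\}$. If $x\notin r(b)$, then $\rho(x)$ misses $b$. Conversely, if $\rho(x)$ misses $b$, then $b$ is covered by finitely many $b_i$ with $x\notin r(b_i)$, so $x\notin r(b)$. Thus $r=\Diamond_\rho$.

Directly from its definition, $\Diamond$ preserves identities and reverses composition. Also, $\Diamond_\rho$ preserves the top element if and only if every $\rho(x)$ is nonempty.

## 4. Derivatives at a point

Let $R=\mathrm{Up}(X)$ carry a locally finite residuation algebra structure. For $x\in X$ and $z\in R$, define

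$$x^{-1}z=\bigcup_{a\ni x}a\backslash z,\qquad zx^{-1}=\bigcup_{a\ni x}z/a,$$

where $a$ ranges over $R$. For a finite ideal $I$, let $x_I$ be the least member of $I$ containing $x$.

**Lemma 1.** *Let $I$ be a finite ideal, $z\in I$, $a\in R$ and $x,y\in X$.*

* (a) *$y\in x^{-1}z$ if and only if $x\in zy^{-1}$.*
* (b) *$x^{-1}z=x_I\backslash z$ and $zx^{-1}=z/x_I$. In particular, both unions above are maxima and belong to $I$.*
* (c) *$a\backslash z=\bigcap_{x\in a}x^{-1}z$ and $z/a=\bigcap_{x\in a}zx^{-1}$.*
* (d) *All finite ideals are pure if and only if all the maps $x^{-1}(-)$ and $(-)x^{-1}$ are lattice endomorphisms of $R$.*

*Proof.* (a) By (1), both sides say that $b\subseteq a\backslash z$ for some $a\ni x$ and $b\ni y$.

By symmetry, it suffices to prove the first equation in each of (b) and (c).

(b) Let $a\ni x$ and put $w=a\backslash z$. The set $z/w$ belongs to $I$, and it contains $a$ by (1). Hence $x_I\subseteq z/w$, that is, $w\subseteq x_I\backslash z$. So $x_I\backslash z$ is the largest term of the union.

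(c) The intersection $w$ belongs to the finite lattice $I$ by (b), and it contains $a\backslash z$ by definition. For each $x\in a$ we have $w\subseteq x_I\backslash z$, so $x\in x_I\subseteq z/w$. Thus $a\subseteq z/w$, that is, $w\subseteq a\backslash z$.

(d) The join-primes of $I$ are exactly the sets $x_I$. Indeed, each $x_I$ is join-prime by minimality, and every $p\in I$ is the finite union $\bigcup_{x\in p}x_I$. So by (b), $I$ is pure if and only if all the maps in question preserve finite joins of $I$. By (b) again, they always preserve finite meets of $I$. Finally, every finite subset of $R$ lies in some $I$. ∎

## 5. Objects

For subsets $S$ and $z$ of a monoid, put

$$S\backslash z=\{y:Sy\subseteq z\},\qquad z/S=\{y:yS\subseteq z\}. \tag{2}$$

**Proposition 2.** *For a Priestley space $X$, formula (2) gives a bijection from Priestley monoid structures on $X$ to derivation algebra structures on $\mathrm{Up}(X)$. The multiplication is recovered by*

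$$xy\in z\iff y\in x^{-1}z\iff x\in zy^{-1}\qquad(z\in\mathrm{Up}(X)). \tag{3}$$

*The unique unit is $\{a:1\in a\}$. Moreover, $S\backslash z$ and $z/S$ lie in $\mathrm{Up}(X)$ for every $z\in\mathrm{Up}(X)$ and every subset $S\subseteq X$.*

*Proof.* **From an algebra to a monoid.** By Lemma 1(d), the set $\{z:y\in x^{-1}z\}$ is a prime filter. Call the corresponding point $xy$. Then (3) holds by Lemma 1(a).

Let $z$ belong to a finite ideal $I$. By Lemma 1(b),

$$\{(x,y):xy\in z\}=\bigcup_{a\in I}a\times(a\backslash z).$$

This is a clopen upset, so multiplication is continuous and monotone. By (3) and Lemma 1(b),

$$(xy)t\in z\iff y\in x^{-1}(zt^{-1})=x_I\backslash(z/t_I),$$
$$x(yt)\in z\iff y\in (x^{-1}z)t^{-1}=(x_I\backslash z)/t_I.$$

The right-hand sets are equal, so multiplication is associative.

By Lemma 1(b), the prime filter of a point $u$ is a unit if and only if $u^{-1}z=z=zu^{-1}$ for all $z$. By (3), this says that $u$ is an identity element. So $X$ is a Priestley monoid and the unit is unique. By Lemma 1(c) and (3), the given residuals are those of (2).

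**From a monoid to an algebra.** Let $z_1,\dots,z_m\in\mathrm{Up}(X)$. By (P2), each set $\{(s,y,t):syt\in z_j\}$ is a finite union of boxes. Each section

$$\{y:syt\in z_j\}\qquad(s,t\in X)$$

is a union of middle factors of those boxes. Hence the sections generate a finite sublattice $I$ of $\mathrm{Up}(X)$. Taking $s=t=1$ shows that $I$ contains every $z_j$.

The preimage of a section under a translation $y\mapsto xy$ or $y\mapsto yx$ is again a section. So $I$ is closed under these preimages. For $z\in I$ and any $S\subseteq X$, the sets $S\backslash z$ and $z/S$ are intersections of such preimages, and therefore lie in the finite lattice $I$.

Thus (2) defines operations on $\mathrm{Up}(X)$, and they clearly satisfy the meet and join laws. Both sides of (1) say $ab\subseteq z$. Both sides of the associative law equal $\{y:ayb\subseteq z\}$. The ideals $I$ just constructed give local finiteness.

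If $xy\in z$, then (P2) gives a box $a\times b\ni(x,y)$ with $ab\subseteq z$. Hence $y\in a\backslash z\subseteq x^{-1}z$. The converse is immediate, so (3) holds and recovers the multiplication.

By (3), the maps $x^{-1}(-)$ and $(-)x^{-1}$ are preimage maps of translations. They are therefore lattice endomorphisms, and Lemma 1(d) gives purity. For $x=1$ they are the identity, so $\{a:1\in a\}$ is a unit. ∎

**Corollary 3.** *The Priestley monoids are exactly the profinite ordered monoids.*

*Proof.* Let $X$ be a Priestley monoid and $I$ a finite ideal of $\mathrm{Up}(X)$. Write $x\le_I y$ if every member of $I$ containing $x$ contains $y$. By (3) and Lemma 1(b), translations preserve this preorder. It contains the order of $X$ and has finitely many equivalence classes, all clopen. It therefore defines a finite ordered monoid $X/I$ and a surjective morphism $X\to X/I$.

The finite ideals form a directed family with union $\mathrm{Up}(X)$. So the continuous homomorphism $X\to\varprojlim X/I$ is an order embedding with dense image. By compactness it is an isomorphism.

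Conversely, a limit of finite ordered monoids is a closed submonoid of their product, and hence a Priestley monoid. ∎

## 6. Morphisms

Let $X$ and $Y$ be Priestley monoids, and let $E_X$ and $E_Y$ be the units of their derivation algebras. Their dual comonoids under (P1) are given by

$$\gamma(z)=\{(x,x'):xx'\in z\},\qquad \varepsilon(z)=1\iff 1\in z.$$

**Proposition 4.** *Let $\rho$ be a Priestley relation from $X$ to $Y$, and let $r=\Diamond_\rho$. The following are equivalent: $\rho$ is a relational morphism; $r$ is a morphism of $\mathbf{RelDer}$; $r$ is a morphism of $\mathbf{RelComon}$.*

*Proof.* We show that the multiplicative condition in each of the three definitions is equivalent to

$$bc\subseteq z\ \Longrightarrow\ r(b)\,r(c)\subseteq r(z)\qquad(b,c,z\in\mathrm{Up}(Y)). \tag{4}$$

For (Forth), this holds because $r$ is monotone and $b\backslash z$ is the largest $c$ with $bc\subseteq z$. The same argument applies to the mirror image of (Forth).

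For $(r\otimes r)\gamma\le\gamma r$, it holds because $\gamma(z)$ is a finite union of boxes, and $b\times c\subseteq\gamma(z)$ means $bc\subseteq z$.

The inclusion $\rho(x)\rho(x')\subseteq\rho(xx')$ implies (4) by the definition of $\Diamond_\rho$. Conversely, assume (4), and let $y\in\rho(x)$ and $y'\in\rho(x')$. For any clopen upset $z\ni yy'$, choose a box $b\times c\ni(y,y')$ with $bc\subseteq z$. Then $xx'\in r(b)r(c)\subseteq r(z)$, so $\rho(xx')$ meets $z$. By (P2), $yy'\in\rho(xx')$.

By (P2) again, $1\in\rho(1)$ is equivalent to $r[E_Y]\subseteq E_X$, which is the condition $\varepsilon\le\varepsilon r$. Nonemptiness of the sets $\rho(x)$ corresponds to preservation of the top element by (P3). ∎

**Proposition 5.** *A continuous monotone map $\varphi:X\to Y$ is a monoid homomorphism if and only if $f=\varphi^{-1}$ is a morphism of $\mathbf{Der}$.*

*Proof.* (Unit) says that $\varphi(1)=1$. We have $f=\Diamond_\rho$ for $\rho(x)={\downarrow}\varphi(x)$. So by the preceding proof, (Forth) and its mirror image are each equivalent to

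$$\varphi(x)\varphi(x')\le\varphi(xx')\qquad\text{for all }x,x'.$$

(Back) gives the reverse inequality. Suppose $\varphi(xx')\in z\in\mathrm{Up}(Y)$. By (3) there is $a\ni x$ with $x'\in a\backslash f(z)$. Take $b$ as in (Back). Then $\varphi(x)\in b$ and $\varphi(x')\in b\backslash z$, so $\varphi(x)\varphi(x')\in z$.

It remains to prove (Back) when $\varphi$ is a homomorphism; the mirror image is symmetric. Given $a$ and $z$, put

$$w=\varphi[a]\backslash z,\qquad b=z/w.$$

Both are clopen upsets by Proposition 2. From $\varphi[a]w\subseteq z$ we get $\varphi[a]\subseteq b$. Hence $a\subseteq f(b)$ and $b\backslash z\subseteq w$. From $bw\subseteq z$ we get $w\subseteq b\backslash z$. Therefore

$$f(b\backslash z)=f(w)=\{x:\varphi[a]\varphi(x)\subseteq z\}=\{x:\varphi[ax]\subseteq z\}=a\backslash f(z).\qquad∎$$

**Proof of Theorem A.** Identify a lattice $R$ with $\mathrm{Up}(X)$, where $X$ is its dual space. The Priestley monoid structures on $X$ correspond bijectively to the comonoid structures on $R$ by (P1). They correspond bijectively to the derivation algebra structures on $R$ by Proposition 2.

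By (P1) and Proposition 5, the morphisms of both **Comon** and **Der** are exactly the maps $\varphi^{-1}$ with $\varphi$ in **PriestMon**. By (P3) and Proposition 4, the morphisms of both **RelComon** and **RelDer** are exactly the maps $\Diamond_\rho$ with $\rho$ in **RelPriestMon**. This gives the dual equivalences. It also gives the isomorphisms, which leave underlying lattices and maps unchanged.

Profiniteness is Corollary 3. The lattice $\mathrm{Up}(X)$ is Boolean exactly when the order of $X$ is trivial. Finally, the members of the unit have intersection ${\uparrow}1$. So the unit is principal exactly when this closed upset is open. ∎

## 7. Why the unit must be a filter

Let $C_2$ be the two-element group with the trivial order. The clopen algebra of the profinite group $C_2^{\mathbb N}$ has no atoms. It therefore has no join-prime element that could serve as a unit. Choosing a different duality functor does not help.

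**Proposition 6.** *The full subcategory of $\mathbf{Der}$ on the algebras with principal unit is not dually equivalent to $\mathbf{PriestMon}$.*

*Proof.* By Theorem A, this subcategory is dual to the category $\mathbf P$ of Priestley monoids with ${\uparrow}1$ open. Since **PriestMon** has all products, it suffices to show that $C_2$ has no countably infinite power in $\mathbf P$.

Suppose that $P$ is such a power. Its projections give a continuous monotone homomorphism $\pi:P\to C_2^{\mathbb N}$. Morphisms $C_2\to P$ correspond to elements of the closed set $S=\{u\in P:u^2=1\}$. The universal property, tested on $C_2$, says that $\pi|_S$ is a bijection. By compactness it is a homeomorphism.

If $u\in S$ and $u\ge1$, then $\pi(u)=\pi(1)$, so $u=1$. Thus $\{1\}=S\cap{\uparrow}1$ is open in $S$. But $C_2^{\mathbb N}$ has no isolated point. ∎

The step that fails in [LUM, §5.4] is the passage from a counit $\varepsilon:R\to2$ to its left adjoint. That adjoint exists only when $\varepsilon^{-1}(1)$ is principal. This does hold for finite algebras and for the algebra of regular languages.

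## 8. Abstract extended duality

Let $G:\mathbf A\to\mathbf B$ be a functor into a monoidal category, and let $k,n\ge0$. The category $\mathrm{Op}^{k,n}_G(\mathbf A)$ has as objects the pairs $(A,a)$ with $a:(GA)^{\otimes k}\to(GA)^{\otimes n}$. A morphism $(A,a)\to(B,b)$ is a $\mathbf B$-morphism $h:GA\to GB$ with $h^{\otimes n}a=b\,h^{\otimes k}$.

The setting of [LUM, §3] is as follows. A strong monoidal functor $U:\mathbf C\to\mathbf D$ has a left adjoint $F$. The categories $\widehat{\mathbf C}$ and $\widehat{\mathbf D}$ are dually equivalent to $\mathbf C$ and $\mathbf D$, and carry the transported monoidal structures. The dual $L=\widehat U$ of $U$ is then strong monoidal, with structure isomorphism

$$\lambda:LX\otimes LY\to L(X\otimes Y).$$

It has the right adjoint $H=\widehat F$, with counit $c:LH\to\mathrm{Id}$.

Let $T=HL$, and let $J:\widehat{\mathbf C}\to\widehat{\mathbf C}_T$ be the canonical functor to the Kleisli category. The tensor product of Kleisli morphisms is defined by

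$$f\odot g=H\lambda\circ\chi\circ(f\otimes g),$$

where $\chi:HA\otimes HB\to H(A\otimes B)$ is the transpose of $(c\otimes c)\lambda^{-1}$.

**Theorem B.** $\mathrm{Op}^{k,n}_U(\mathbf C)\simeq^{\rm op}\mathrm{Op}^{n,k}_J(\widehat{\mathbf C})$.

*Proof.* For $f:X\to TY$, let $f^\sharp=c\circ Lf:LX\to LY$ be its transpose. Kleisli identities transpose to identities. The Kleisli composite of $f$ followed by $g$ is $H(g^\sharp)\circ f$, which transposes to $g^\sharp f^\sharp$. So $X\mapsto LX$, $f\mapsto f^\sharp$ is a fully faithful functor $\widehat{\mathbf C}_T\to\widehat{\mathbf D}$. By naturality of transposition and of $\lambda$,

$$(f\odot g)^\sharp=\lambda\,(c\otimes c)\,\lambda^{-1}L(f\otimes g)=\lambda\,(f^\sharp\otimes g^\sharp)\,\lambda^{-1}. \tag{5}$$

Thus $\lambda$ is natural for Kleisli morphisms too.

Compose this functor with the monoidal equivalence $\widehat{\mathbf D}\simeq\mathbf D^{\rm op}$. We obtain a fully faithful functor $K:\widehat{\mathbf C}_T\to\mathbf D^{\rm op}$. Since $L$ is dual to $U$, the essential image of $K$ consists of the objects isomorphic to some $UA$. Iterating (5) gives isomorphisms

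$$\kappa_m:(KX)^{\otimes m}\to K(X^{\otimes m})$$

in $\mathbf D^{\rm op}$, natural in $X\in\widehat{\mathbf C}_T$. For $m=0$, use the unit isomorphism of $L$.

Since $K$ is fully faithful, $a\mapsto\kappa_k^{-1}K(a)\kappa_n$ is a bijection from $(n,k)$-ary operators on $X$ to $(n,k)$-ary operators on $KX$ in $\mathbf D^{\rm op}$. By naturality of $\kappa$ and faithfulness, $f$ is an operator morphism if and only if $Kf$ is one. Operators can be transported along isomorphisms of their carriers. Hence $\mathrm{Op}^{n,k}_J(\widehat{\mathbf C})$ is equivalent to the category of $(n,k)$-ary operators in $\mathbf D^{\rm op}$ on the objects $UA$. That category is $\mathrm{Op}^{k,n}_U(\mathbf C)^{\rm op}$. ∎
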